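\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\CUT}{CUT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Logarithmic Regularity Lemma and Faster Approximation Algorithms\\ for Graphs Close to Low Threshold Rank}
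\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oveis Gharan and Trevisan \cite{OT12} proved a weak regularity lemma in which each eigenvalue $\lambda$ of the normalized adjacency matrix with $|\lambda|>\eps/2$ costs $O(\lambda^2/\eps^2)$ cut matrices, and used it to approximate cut problems. Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25} later approximated Max Cut within $1-O(\eps)$ in time $(1/\eps)^{O(k)}\tilde O(|E|)$, where $k$ counts the eigenvalues below $-\eps$.

We lower the cost of an eigenvalue to $O(\ell\log(2+\ell))$ cut matrices, where $\ell=\log(2|\lambda|/\eps)$. The associated partition has $2^{O(\sum\ell)}$ parts, and we show that this exponent is optimal up to a constant factor.

We then remove the spectral hypothesis. If any matrix of rank $\rho$ approximates the graph to relative error $\eps$ in cut norm, we find, in time $\poly(\rho/\eps)\tilde O(|E|)$, both a matrix of rank $O(\rho)$ and a sum of $O(\rho\log(1/\eps)\log\log(1/\eps))$ cut matrices that have error $O(\eps)$. The main step is to minimize the threshold rank, approximately, over all vertex weights. For Max Cut this gives a running time whose exponent is at most a constant times that of \cite{AHRS25}, and which stays nearly linear on some graphs of threshold rank $\Omega(n)$.
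\end{abstract}

\section{Introduction}

The \emph{threshold rank} of a graph is the number of large eigenvalues of its normalized adjacency matrix. Several hard problems can be approximated well in time exponential in this parameter. Kolla and Tulsiani (see \cite{Kol11}) and Arora, Barak and Steurer \cite{ABS10} showed this by searching the span of the top eigenvectors. Barak, Raghavendra and Steurer \cite{BRS11} and Guruswami and Sinop \cite{GS11,GS12} showed it by rounding Lasserre relaxations.

Oveis Gharan and Trevisan \cite{OT12} found a structural explanation, which extends the weak regularity lemma of Frieze and Kannan \cite{FK99} beyond dense graphs. Let $m$ be the sum of the degrees, and let $k$ be the sum of $\lambda^2$ over the eigenvalues with $|\lambda|>\eps/2$. They proved that the adjacency matrix is within $\eps m$, in cut norm, of a sum of $16k/\eps^2$ cut matrices. From this they derived approximation schemes for Max Cut and for bisection problems with running time $2^{\tilde O(k^{1.5}/\eps^3)}+\poly(n)$.

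Bodwin and Vempala \cite{BV22} extended the lemma to \emph{cut pseudorandom} graphs, again with $O(1/\eps^2)$ cut matrices. Jeronimo, Srivastava and Tulsiani \cite{JST21} computed sparse regularity decompositions in nearly linear time. The best Max Cut algorithm that we know of for low threshold rank is due to Anderson, Hopkins, Rajaraman and Steurer \cite{AHRS25}. It takes time $(1/\eps)^{O(k)}\tilde O(|E|)$ when $k$ eigenvalues are at most $-\eps$, and it does not produce a decomposition.

In this paper we improve both the decomposition and the algorithms.

First, the bound of \cite{OT12} can be written as $4\sum_i4^{\ell_i}$, where $\ell_i=\log_2(2|\lambda_i|/\eps)$. We replace it by $O(\sum_i\ell_i\log(2+\ell_i))$ (Theorem~\ref{thm:dec}). With a bounded number of large eigenvalues, $O(\log(1/\eps)\log\log(1/\eps))$ cut matrices therefore suffice in place of $O(1/\eps^2)$. The approximation is described by a partition into $2^{O(\sum_i\ell_i)}$ parts, and this exponent is optimal (Theorem~\ref{thm:lower}). For dense graphs, the corresponding lower bound $2^{\Omega(1/\eps^2)}$ is due to Conlon and Fox \cite{CF12}.

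Second, we decompose every graph almost as economically as that graph allows. If some matrix of rank $\rho$ is within $\eps m$ of the graph, we find $O(\rho\log(1/\eps)\log\log(1/\eps))$ cut matrices with error $O(\eps)m$ (Theorem~\ref{thm:rank}). A sum of $\sigma$ cut matrices has rank at most $\sigma$, whatever vertex weights define them. So the theorem covers every class of graphs that has a weak regularity lemma, including the classes in \cite{BV22}.

Third, we approximate Max Cut in time $2^{O(H)}\poly(1/\eps)\tilde O(|E|)$ (Theorem~\ref{thm:alg}). Here $H$ is a sum of logarithms as above, taken over the negative eigenvalues only, and minimized over all vertex weights that could replace the degrees in the normalization. Table~\ref{tab:comp} compares this with earlier bounds.

\begin{table}[htb]
\centering\small
\begin{tabular}{|c|c|l|}
\hline
Reference & Running time & Parameter $k$\\
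\hline
\cite{BRS11} & $2^{O(k/\eps^4)}\poly(n)$ & number of eigenvalues above $\eps^2$\\
\cite{GS11} & $n^{O(k/\eps^2)}$ & number of eigenvalues below $-\eps$\\
\cite{OT12} & $2^{\tilde O(k^{1.5}/\eps^3)}+\poly(n)$ & sum of $\lambda^2$ over $|\lambda|>\eps$\\
\cite{AHRS25} & $(1/\eps)^{O(k)}\tilde O(|E|)$ & number of eigenvalues below $-\eps$\\
\hline
this paper & $2^{O(k)}\tilde O(|E|)$ & sum of $\log(|\lambda|/\eps)$ over $\lambda<-\eps$, for the best weights\\
(corollary) & $2^{O(k/\eps^2)}\tilde O(|E|)$ & sum of $\lambda^2$ over $|\lambda|>\eps$\\
(corollary) & $(1/\eps)^{O(k)}\tilde O(|E|)$ & least rank of a matrix within $\eps m$ in cut norm\\
\hline
\end{tabular}
\caption{Time to approximate Max Cut within $1-O(\eps)$. Factors $\poly(1/\eps)$ are omitted.}
\label{tab:comp}
\end{table}

The earlier parameters are fragile. Adding $\eps m/2$ disjoint edges to a complete bipartite graph makes each of them $\Omega(n)$ for fixed $\eps$, while the parameter in the last row stays at most $2$. More generally, that row tolerates arbitrary changes to an $O(\eps)$ fraction of the edges. For cut pseudorandom graphs, it improves the exponent $\tilde O(1/\eps^3)$ of \cite{BV22} to $O(\eps^{-2}\log(1/\eps))$.

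Our proofs draw on several earlier ideas. As in \cite{OT12}, we begin by discarding the small eigenvalues. We then round the eigenvectors, as in spectral proofs of regularity \cite{Sze11}. Rounding $r$ eigenvectors one at a time uses $O(\log(r/\eps))$ bits for each, which can be worse than \cite{OT12}. To bring this down to $O(1+\ell_i)$ we rotate at random before rounding, a device used in mean estimation \cite{SYKM17}. We turn bits into cut matrices with Toom's multiplication method \cite{Too63}. Related conversions appear in \cite{IV26}, which keeps a constant fraction of a singular value of a dense matrix using $O(\log^2(1/\eps))$ cut matrices, and in \cite{HLS25}, which writes a Boolean matrix of exact rank $r$ using $O(r\log r)$ of them.

Grothendieck's inequality was brought to regularity by Alon and Naor \cite{AN06}, and its dual form was used to relate cuts to eigenvalues in \cite{ACH10}. Our choice of vertex weights is in the spirit of Lewis' change of density \cite{Lew78}. Finally, enumerating the non-concave directions of a quadratic function and solving a convex program for each guess is the method of Vavasis \cite{Vav92} and of \cite{AHRS25}. Our gain in running time comes from the weights and from the shape of the search grid.

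\section{Statement of Results}

\subsection{Notations}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices with nonnegative edge weights, no loops and no isolated vertices. Its adjacency matrix is $A$ and its degree function is $d$. We write $w(S):=\sum_{v\in S}w(v)$ for a function $w$ on $V$, and $m:=d(V)$. For a matrix $M$, let
\[
M(S,T):=\sum_{u\in S,v\in T}M(u,v),\qquad \norm{M}_C:=\max_{S,T\subseteq V}|M(S,T)|.
\]
The spectral and Frobenius norms are $\norm M$ and $\norm M_F$. The eigenvalues of a symmetric matrix $N$ are $\lambda_1(N)\ge\lambda_2(N)\ge\cdots$. We put $t_+:=\max(t,0)$, and $N_+$ is obtained by applying this function to the eigenvalues of $N$. The base of $\log$ is $2$.

As in \cite{OT12}, the \emph{cut matrix} $\CUT(S,T,\alpha)$ has entries $\alpha d(u)d(v)$ on $S\times T$ and vanishes elsewhere. We call $W$ a \emph{step matrix with $p$ parts} if $V$ has a partition into at most $p$ parts such that $W(u,v)/(d(u)d(v))$ depends only on the parts of $u$ and $v$. When step matrices are added, their numbers of parts at most multiply. In particular, a sum of $\sigma$ cut matrices is a step matrix with $4^\sigma$ parts.

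For $w:V\to(0,\infty)$, let $D_w$ be the diagonal matrix of $w$, and let
\[
M_w:=D_w^{-1/2}MD_w^{-1/2},\qquad \norm{x}_w^2:=x^TD_wx.
\]
Thus $A_d$ is the normalized adjacency matrix. By Cauchy--Schwarz,
\begin{equation}\label{eq:cutspec}
\norm M_C\le\norm{M_w}\,w(V).
\end{equation}
For symmetric $M$, the Courant--Fischer theorem says that
\begin{equation}\label{eq:cf}
\lambda_i(M_w)\le t\iff x^TMx\le t\norm x_w^2\text{ on a subspace of codimension at most }i-1.
\end{equation}
Hence increasing $w$ cannot increase $\lambda_i(M_w)_+$, and $\norm{A_w}\le1$ whenever $w\ge d$.

\begin{definition}[Logarithmic Threshold Rank]
For a symmetric matrix $N$ with eigenvalues $\lambda_i$, and $\delta>0$, let
\[
r^+_\delta(N):=\#\{i:\lambda_i>\delta\},\qquad
h^+_\delta(N):=\sum_{\lambda_i>\delta}\log\frac{\lambda_i}{\delta},\qquad
t_\delta(N):=\sum_{|\lambda_i|>\delta}\lambda_i^2 .
\]
\end{definition}

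\begin{definition}[Reweighted and Approximate Rank]
For $M\in\{A,-A\}$, let
\[
R_\delta(M):=\min_w r^+_\delta(M_w),\qquad H_\delta(M):=\inf_w h^+_\delta(M_w),
\]
where $w$ ranges over positive functions with $w(V)\le m$. Let $\rho_\eps$ be the least rank of a real matrix $B$ with $\norm{A-B}_C\le\eps m$.
\end{definition}

Running times count operations on real numbers. We allow Gaussian sampling, and diagonalization of a symmetric $j\times j$ matrix in time $\poly(j)$. The notation $\tilde O(|E|)$ hides powers of $\log n$. The algorithms in this section are randomized, and meet all their guarantees, including the running time, with probability at least $0.9$. They are not given the rank parameters.

\subsection{Matrix Decomposition Theorems}

\begin{theorem}\label{thm:dec}
Let $0<\eps<1$. For each eigenvalue $\lambda_i$ of $A_d$ with $|\lambda_i|>\eps/2$, let $\ell_i:=\log(2|\lambda_i|/\eps)$, and let $h:=\sum_i\ell_i$. In time $\poly(h/\eps)\tilde O(|E|)$ one can find a sum $W$ of
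\[
\sigma=O\Big(\sum_i\ell_i\log(2+\ell_i)\Big)
\]
cut matrices such that $\norm{A-W}_C\le\eps m$. Moreover, $W$ is a step matrix with $2^{O(h)}$ parts, and all coefficients satisfy $|\alpha|\le(2h/\eps)^{O(1)}/m$.
\end{theorem}

The coefficients may exceed the bound $\sqrt{t_{\eps/2}(A_d)}/m$ of \cite{OT12}, and this cannot be avoided. Let $G$ consist of two large cliques, one of them on a set $S$ with $d(S)=2\eps m$. Then $t_{\eps/2}(A_d)=2$, while $W(S,S)\ge\eps m$ forces $\sigma\max|\alpha|\ge1/(4\eps m)$.

The second decomposition makes no assumption on the spectrum.

\begin{theorem}\label{thm:rank}
Let $0<\eps\le1/100$ and $\rho:=\rho_\eps$. In time $\poly(\rho/\eps)\tilde O(|E|)$ one can find
\begin{enumerate}
\item a symmetric matrix $B$ of rank $O(\rho)$, in factored form, with $\norm{A-B}_C=O(\eps m)$;
\item a sum $W$ of $O(\rho\log(1/\eps)\log\log(1/\eps))$ cut matrices with $\norm{A-W}_C=O(\eps m)$, which is a step matrix with $(1/\eps)^{O(\rho)}$ parts.
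\end{enumerate}
\end{theorem}

Both theorems are close to best possible.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/8$, and let $\lambda_1,\dots,\lambda_r$ be reals with $\eps/2<|\lambda_i|\le\sqrt{\eps/2}$. There is a regular weighted graph whose normalized eigenvalues outside $[-\eps/2,\eps/2]$ are exactly $1,\lambda_1,\dots,\lambda_r$, and which has the following property. For every $\gamma\ge\eps$, a step matrix $W$ with $\norm{A-W}_C\le\gamma m$ needs at least $\prod_{i=1}^r\frac{|\lambda_i|}{50\gamma}$ parts.
\end{theorem}

Suppose that all $|\lambda_i|\ge128\eps$ and that $h\ge2\log(2/\eps)$. Then error $\eps m$ requires $2^{\Omega(h)}$ parts, and so $\Omega(h)$ cut matrices. If instead all $\lambda_i=\sqrt{\eps/2}$, then $\rho_\eps\le r+1$, and for small $\eps$ error $O(\eps m)$ requires $(1/\eps)^{\Omega(r)}$ parts. Thus, in both decomposition theorems, the logarithm of the number of parts is optimal up to a constant factor. The number of cut matrices is optimal up to a factor $O(\log\log(1/\eps))$. We do not know whether this last factor is needed.

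\subsection{Algorithmic Applications}

\begin{theorem}\label{thm:alg}
Let $0<\eps<1$. Put $M:=-A$ for maximization and $M:=A$ for minimization, and let $H:=H_{\eps/8}(M)$.
\begin{enumerate}
\item A cut of value at least $1-\eps$ times the maximum can be found in time $2^{O(H)}\poly(1/\eps)\tilde O(|E|)$.
\item Let $U:=\{v:d(v)>\eps^2m/100\}$. Let $\Gamma$ be given, and suppose that $S^*$ optimizes $A(S^*,\overline{S^*})$ subject to $d(S^*)=\Gamma$. In time $2^{O(H)+|U|}\poly(1/\eps)\tilde O(|E|)$ one can find a set $S$ with $|d(S)-\Gamma|\le\eps m$ whose cut value is worse than that of $S^*$ by at most $\eps m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:params}
Theorem~\ref{thm:alg} remains true when $H$ is replaced by any of
\[
r^+_{\eps/8}(M_d)\log(8/\eps),\qquad t_{\eps/8}(A_d)/\eps^2,\qquad \rho_{\eps/128}\log(16/\eps).
\]
\end{corollary}
\begin{proof}
For the first two, take $w=d$ in the definition of $H$, and use $\lambda_i\le1$ and $\log x\le x^2$ respectively. The third follows from Lemma~\ref{lem:groth} below.
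\end{proof}

\begin{corollary}
Let $k:=t_{\eps/8}(A_d)$. Max Cut, maximum bisection and minimum bisection can be approximated within an additive $\eps m$ in time $2^{O(k/\eps^2)}+\poly(n)$. For the bisection problems the output satisfies $|d(S)-m/2|\le\eps m$, as in \cite{OT12}.
\end{corollary}
\begin{proof}
We have $k\ge1$ and $|U|\le100/\eps^2$. Apply Corollary~\ref{cor:params}, with $\Gamma=m/2$ for bisections, and use $ab\le a^2+b^2$.
\end{proof}

\section{Regularity Lemma for Low Threshold Rank Graphs}

This section proves Theorems~\ref{thm:dec} and~\ref{thm:lower}. The plan is to pass from $A$ to a low rank matrix, round its factors to short integers, and express products of short integers by cut matrices.

We will twice use the fact that a $c$-Lipschitz function on an interval of length $a$ is within $\tau$ of its Bernstein polynomial of degree $\lceil(ca/\tau)^2\rceil$. The first lemma finds the low rank matrix. Its determinant argument is of a kind familiar from greedy basis selection \cite{DPW13}.

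\begin{lemma}\label{lem:lowrank}
Let $w\ge d$, $N=\pm A_w$, $0<\delta<1$ and $h:=h^+_\delta(N)$. In time $\poly((1+h)/\delta)\tilde O(|E|)$ one can find a matrix $L$ with $j\le8h$ orthogonal columns such that, with probability at least $0.99$,
\[
-0.1\,\delta I\preceq N_+-LL^T\preceq1.4\,\delta I.
\]
The squared column lengths $\nu_1\ge\dots\ge\nu_j>0$ satisfy $\nu_i\le1.1\max(\delta,\lambda_i(N))$.
\end{lemma}
\begin{proof}
Choose a polynomial $p$ of degree $O(1/\delta^2)$ with $t_+\le p(t)\le t_++0.1\delta$ on $[-1,1]$, and let $C:=p(N)$. Then $C\succeq0$ and $\lambda_i(C)\le1.1\max(\delta,\lambda_i(N))$.

Start with $L$ empty, and write $R:=C-LL^T$. In each round, run the power method \cite{KW92} on $R$. With $O(\log n)$ matrix-vector products it finds a unit vector $x$ with $x^TRx\ge\frac67\norm R$, except with probability $0.01/(n+1)$. If $x^TRx<1.2\delta$, stop; in this case $\norm R\le1.4\delta$. Otherwise append the column $Rx/\sqrt{x^TRx}$ to $L$. By Cauchy--Schwarz the new residual is positive semidefinite. Its kernel contains $x$ and the old kernel, so there are at most $n+1$ rounds.

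Suppose that $j$ columns have been appended, and let $X$ have the corresponding vectors $x$ as its columns. Then $RX=0$, and $L^TX$ is triangular with diagonal entries at least $\sqrt{1.2\delta}$. By interlacing and Hadamard's inequality,
\[
(1.2\delta)^j\le\det(L^TX)^2=\det(X^TCX)\le\det(X^TX)\prod_{i\le j}\lambda_i(C)\le(1.1\delta)^j2^h .
\]
Hence $j\le h/\log(12/11)\le8h$. Finally, multiply $L$ on the right by an orthogonal matrix that diagonalizes $L^TL$. The bound on $\nu_i$ follows from $LL^T\preceq C$.
\end{proof}

Binary expansion expresses a product of two $\ell$-bit integers through $\ell^2$ products of bits. We need fewer, and we can exploit the fact that we do not pay for functions of a single argument.

\begin{lemma}\label{lem:mult}
For each integer $\ell\ge1$ there are $O(\ell\log(2\ell))$ pairs of $\{0,1\}$-valued functions $a_i,b_i$ and reals $c_i$ with $|c_i|\le2^{O(\ell)}$, all computable in time $\poly(\ell)$, such that
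\[
xy=\sum_ic_i\,a_i(x)\,b_i(y)\qquad\text{for all integers }|x|,|y|<2^\ell.
\]
\end{lemma}
\begin{proof}
Splitting $x$ and $y$ into positive and negative parts costs a factor $4$, so assume $x,y\ge0$. If $\ell$ is at most a large constant $\ell_0$, use binary expansion. Otherwise let $s:=\lceil\sqrt\ell/\log\ell\rceil$ and $b:=\lceil\ell/s\rceil$. Write $x=p_x(2^b)$, where $p_x$ has degree less than $s$ and integer coefficients in $[0,2^b)$. Lagrange interpolation gives
\[
xy=\sum_{t=0}^{2s-2}\gamma_t\,p_x(t)\,p_y(t),\qquad\gamma_t:=\prod_{t'\ne t}\frac{2^b-t'}{t-t'},\qquad|\gamma_t|\le2^{2bs}\le2^{4\ell}.
\]
The numbers $p_x(t)$ and $p_y(t)$ are nonnegative integers with at most $\ell':=b+\lceil s\log(2s)\rceil$ bits. We expand their products recursively.

Let $\kappa(\ell)$ be the resulting number of terms, so that $\kappa(\ell)\le2s\kappa(\ell')$. Our choice of $s$ gives $s\ell'\le\ell(1+O(1/\log\ell))$ and $\log\ell'\le\frac12\log\ell+O(\log\log\ell)$. Therefore
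\[
\frac{\kappa(\ell)}{\ell\log\ell}\le\Big(1+O\Big(\frac{\log\log\ell}{\log\ell}\Big)\Big)\frac{\kappa(\ell')}{\ell'\log\ell'}.
\]
Since $\log\ell'\le\frac23\log\ell$, the product of these factors along the recursion is bounded. Each final coefficient has absolute value $2^{O(\ell+\ell'+\cdots)}=2^{O(\ell)}$.
\end{proof}

Next we round vectors in $\R^r$ using a number of bits per coordinate that does not depend on $r$. We need concentration of measure on the rotation group.

\begin{theorem}[Gromov and Milman; see {\cite[Theorem 5.17]{Mec19}}]\label{thm:conc}
There is a constant $c>0$ with the following property. If $r\ge3$, $Q$ is uniform in $SO(r)$, and $F$ is $1$-Lipschitz in the Frobenius norm, then $\P[F(Q)\ge\E F+t]\le2e^{-crt^2}$ for all $t>0$.
\end{theorem}

\begin{lemma}\label{lem:round}
Let $r\ge4$ and $0<\eta\le1$. For $u$ in a finite set, suppose we are given $\mu_u\in[0,4/r]$, $\eta_u\in(0,\eta]$ and $x_u\in\R^r$ with $\sum_u\mu_u\le1$ and $\sum_u\mu_ux_ux_u^T\preceq I$. Choose $Q\in SO(r)$ uniformly. Obtain $y_u$ from $Qx_u$ by clipping each coordinate to $[-1/\eta,1/\eta]$, and then rounding it to an adjacent multiple of $\eta_u$, independently and without bias. Then
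\[
\E\max_{S,T}\Big|\sum_{u\in S,v\in T}\mu_u\mu_v\big(\ip{x_u,x_v}-\ip{y_u,y_v}\big)\Big|=O(\eta).
\]
\end{lemma}
\begin{proof}
For a family of vectors $z=(z_u)$, define the seminorm
\[
\norm z_*:=\max_{\norm\theta=1}\sum_u\mu_u|\ip{\theta,z_u}|.
\]
Then $\norm{\sum_{u\in S}\mu_uz_u}\le\norm z_*$ for every $S$, and $\norm{Qx}_*\le1$. So the maximum in the lemma is at most $2a+a^2$, where $a:=\norm{Qx-y}_*$. It suffices to show that $\E\norm z_*^2=O(\eta^2)$ when $z$ is the clipping error and when $z$ is the rounding error.

In both cases we show that, for some absolute $c'>0$, every unit vector $\theta$ and every $t\ge1$,
\begin{equation}\label{eq:tail}
\P\Big[\sum_u\mu_u|\ip{\theta,z_u}|>(2+t)\eta\Big]\le2e^{-c'rt}.
\end{equation}
This is enough. The sphere has a $\frac12$-net of size at most $5^r$, so \eqref{eq:tail} gives $\P[\norm z_*>2(2+t)\eta]\le2\cdot5^re^{-c'rt}$. This is at most $2e^{-c't/2}$ once $t$ exceeds an absolute constant.

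\emph{Clipping.} Let $\psi(s)$ be $s$ minus its clipped value. The function $\psi$ is odd and $1$-Lipschitz, and it vanishes on $[-1/\eta,1/\eta]$. Consequently
\[
|\psi(s)-\psi(s')|\le\eta\,|s-s'|\,(|s|+|s'|),\qquad|\psi(s)|\le\eta s^2.
\]
Let $q_1,\dots,q_r$ be the rows of $Q$. The sum in \eqref{eq:tail} is $F(Q):=\sum_u\mu_u|\sum_i\theta_i\psi(\ip{q_i,x_u})|$. By Cauchy--Schwarz and $\sum_u\mu_ux_ux_u^T\preceq I$,
\begin{align*}
|F(Q)-F(Q')|&\le\eta\sum_i|\theta_i|\sum_u\mu_u|\ip{q_i-q_i',x_u}|\big(|\ip{q_i,x_u}|+|\ip{q'_i,x_u}|\big)\\
&\le2\eta\sum_i|\theta_i|\,\norm{q_i-q_i'}\le2\eta\norm{Q-Q'}_F .
\end{align*}
Negating two rows preserves the distribution of $Q$. As $r\ge3$ and $\psi$ is odd, it follows that $\E[\psi(\ip{q_i,x_u})\psi(\ip{q_j,x_u})]=0$ for $i\ne j$. Using $\E\ip{q_1,x}^4\le3\norm x^4/r^2$, we obtain
\[
\E F\le\sum_u\mu_u\big(\E\,\psi(\ip{q_1,x_u})^2\big)^{1/2}\le\frac{\sqrt3\,\eta}{r}\sum_u\mu_u\norm{x_u}^2\le\sqrt3\,\eta.
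\]
Theorem~\ref{thm:conc} now gives \eqref{eq:tail}.

\emph{Rounding.} Fix $Q$. The variables $\xi_u:=\ip{\theta,z_u}/\eta$ are independent. Hoeffding's lemma gives $\E e^{\pm\xi_u}\le e^{1/8}$, so $\E e^{|\xi_u|}\le e$. Since $r\mu_u/4\le1$, Jensen's inequality yields
\[
\E\exp\Big(\frac r4\sum_u\mu_u|\xi_u|\Big)\le\prod_ue^{r\mu_u/4}\le e^{r/4}.
\]
Markov's inequality gives \eqref{eq:tail}.
\end{proof}

The following proposition combines the last two lemmas and removes the upper bound on $\mu_u$. It allows weights other than the degrees, which we will need in Section~\ref{sec:weights}.

\begin{proposition}\label{prop:cuts}
Let $d\le w\le Kd$, $0<\eta\le1/2$ and $\ell:=\log(K/\eta)$. Let $B$ be a symmetric matrix of rank at most $r$, given in factored form, with $\norm{B_w}\le\lambda$. In time $\poly(r\ell)\tilde O(n)$ one can find a random sum $W$ of $O(r\ell\log(2\ell))$ cut matrices such that
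\[
\E\norm{B-W}_C\le\eta\lambda\,w(V).
\]
It is a step matrix with $2^{O(r\ell)}$ parts, and its coefficients satisfy $|\alpha|\le\lambda(rK/\eta)^{O(1)}/m$.
\end{proposition}
\begin{proof}
Let $\mu_u:=w(u)/w(V)$. Suppose first that $r\ge4$, that $B\succeq0$, and that $B$ is supported on $V'\times V'$, where $\mu_u\le4/r$ for all $u\in V'$. Write $B_w=\lambda ZZ^T$, where $Z$ has $r$ columns and $\norm Z\le1$. For $u\in V'$, let $x_u$ be row $u$ of $Z$ divided by $\sqrt{\mu_u}$. Then
\[
\sum_u\mu_ux_ux_u^T\preceq I,\qquad B(u,v)=\lambda w(V)\mu_u\mu_v\ip{x_u,x_v}.
\]
Apply Lemma~\ref{lem:round} with $\eta_u:=\eta d(u)/w(u)$. We get $y_u=\eta_uk_u$, where the entries of $k_u\in\mathbb Z^r$ have absolute value at most $K/\eta^2+1$, and hence $O(\ell)$ bits. Put $y_u=k_u=0$ outside $V'$, and define
\[
W(u,v):=\lambda w(V)\mu_u\mu_v\ip{y_u,y_v}=\frac{\lambda\eta^2}{w(V)}\,d(u)d(v)\ip{k_u,k_v}.
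\]
Grouping the vertices by $k_u$ gives $2^{O(r\ell)}$ parts. Applying Lemma~\ref{lem:mult} to each coordinate gives $O(r\ell\log(2\ell))$ cut matrices, with $|\alpha|\le\lambda2^{O(\ell)}/m$. The expected error is $O(\eta\lambda w(V))$. Dividing $\eta$ by a constant at the outset settles this case.

In general, list the vertices as $v_1,v_2,\dots$ by decreasing weight. Let $V_i:=\{v_t:t\ge2^i\}$, so that $\mu_u\le2^{-i}$ on $V_i$. Let $B^{(i)}$ agree with $B$ on $V_i\times V_i$ and vanish elsewhere. With $J:=\lceil\log r\rceil$,
\[
B=\sum_{i=0}^{J-1}\big(B^{(i)}-B^{(i+1)}\big)+B^{(J)}.
\]
Number these summands $0,\dots,J$. Summand $i$ is supported on $V_i\times V_i$, and its normalization by $w$ has norm at most $2\lambda$. Its rank is at most $2^{i+1}$, because $|V_i\setminus V_{i+1}|\le2^i$ and $r\le2^J$. Splitting the normalized summand by the signs of its eigenvalues writes it as a difference of two positive semidefinite matrices with the same three properties.

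Apply the first case to each of these, with $2^{i+2}$ in place of $r$ and $2^{i-J}\eta/8$ in place of $\eta$. The expected errors add up to at most $\eta\lambda w(V)$. Summand $i$ uses $O(\ell+J-i)$ bits per coordinate, which gives the bound on the coefficients. The other two bounds follow from
\[
\sum_{i\le J}2^i(\ell+J-i)=O(r\ell),\qquad\sum_{i\le J}2^i(\ell+J-i)\log\big(2(\ell+J-i)\big)=O(r\ell\log(2\ell)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $\delta:=\eps/2$. Apply Lemma~\ref{lem:lowrank} to $A_d$ and to $-A_d$, obtaining $L$ and $L'$, and define $B$ by $B_d=LL^T-L'L'^T$. Since $A_d=(A_d)_+-(-A_d)_+$, with probability at least $0.98$ we have $\norm{A_d-B_d}\le1.5\delta$. By \eqref{eq:cutspec}, $\norm{A-B}_C\le\frac34\eps m$.

Say that a column of squared length $\nu$ has \emph{level} $s$ if $s$ is the least positive integer with $\nu\le2^s\delta$. The columns of $L$ at level $s$ contribute to $B_d$ a matrix of norm at most $2^s\delta$. Approximate the corresponding part of $B$ by Proposition~\ref{prop:cuts}, with $w=d$, $K=1$, $\lambda=2^s\delta$ and $\eta=4^{-s}/100$. Do the same for $L'$, and let $W$ be the sum of all these approximations. Then
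\[
\E\norm{B-W}_C\le2\sum_{s\ge1}2^{-s}\delta m/100=\eps m/100.
\]
So $\norm{B-W}_C\le\eps m/4$ with probability at least $0.96$, which proves the error bound.

A column of level $s$ accounts for $O(s\log(2s))$ cut matrices and for a factor $2^{O(s)}$ in the number of parts. By the bound on $\nu_i$, a column whose index belongs to an eigenvalue with $|\lambda_i|>\delta$ has level at most $\ell_i+2$. Every other column has level $1$. There are at most $8h$ columns in all, so the bounds on $\sigma$ and on the number of parts follow. Finally, each call to the proposition has $r\le8h$, $\lambda=O(1)$ and $1/\eta=O(1/\eps^2)$. This bounds the coefficients and the running time.
\end{proof}

For the lower bound, and again in the next section, we use the following form of Grothendieck's inequality.

\begin{theorem}[Grothendieck; see \cite{AN06}]\label{thm:groth}
For every real matrix $R$ and all vectors $a_u,b_v$ of length at most $1$, we have $\sum_{u,v}R(u,v)\ip{a_u,b_v}\le8\norm R_C$.
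\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q:=\lceil2/\eps\rceil+1$. Divide $[-1,1]$ into $q$ equal intervals, and let $\Omega$ be the set of their midpoints. A uniform element of $\Omega$ has mean $0$ and variance $\beta=(1-q^{-2})/3\ge1/4\ge|\lambda_i|$. On $V:=\Omega^{r+1}$, with coordinates $0,\dots,r$, define
\[
A(x,y):=\frac{\mathbf 1[x_0\ne y_0]}{q-1}\prod_{i=1}^r\frac{1+\lambda_ix_iy_i/\beta}{q}.
\]
The weights are nonnegative, there are no loops, and every degree is $1$. The matrix is a tensor product. Its first factor has eigenvalues $1$ and $-1/(q-1)$, and factor $i$ has nonzero eigenvalues $1$ and $\lambda_i$. Since $1/(q-1)\le\eps/2$ and $|\lambda_i\lambda_j|\le\eps/2$, the spectrum is as stated. The coordinate function $\chi_i(x):=x_i$ is an eigenfunction for $\lambda_i$.

Let $W$ be a step matrix on a partition $\cP$ with $\norm{A-W}_C\le\gamma n$, and let $\Pi$ be the operator that averages over the parts. Put $s_i:=\sign(\lambda_i(\chi_i-\Pi\chi_i))$ and $a_i:=s_i-\Pi s_i$. Then $|a_i|\le2$ pointwise and $a_i^TW=0$. With expectations taken over a uniform vertex, Theorem~\ref{thm:groth} gives
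\[
\sum_{i=1}^r|\lambda_i|\,\E|\chi_i-\Pi\chi_i|=\frac1n\sum_{i=1}^ra_i^T(A-W)\chi_i\le8\gamma\cdot2\sqrt r\cdot\sqrt r.
\]
So the numbers $b_i:=\E|\chi_i-\Pi\chi_i|+1/q$ satisfy $\sum_i|\lambda_i|b_i\le17\gamma r$.

Let $Y$ be uniform in $[-1,1]^{r+1}$, and let $P$ be the part containing the vertex nearest to $Y$. The value of $\Pi\chi_i$ on $P$ estimates $Y_i$ with mean absolute error at most $b_i$. A random variable of mean absolute value at most $b$ has differential entropy at most $\log(2eb)$, while $Y_i$ has differential entropy $\log2$. Hence the mutual information satisfies $I(Y_i;P)\ge\log\frac1{eb_i}$. Since the $Y_i$ are independent,
\[
\log|\cP|\ge\sum_{i=1}^rI(Y_i;P)\ge\sum_{i=1}^r\log\frac{|\lambda_i|}{e|\lambda_i|b_i}\ge\sum_{i=1}^r\log\frac{|\lambda_i|}{17e\gamma}.
\]
The last step is the AM--GM inequality, and $17e<50$.
\end{proof}

\section{Regularity Lemma for Low Approximate Rank Graphs}\label{sec:weights}

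This section proves Theorem~\ref{thm:rank}. We first show that a graph of low approximate rank has low threshold rank under suitable vertex weights.

\begin{lemma}\label{lem:groth}
Let $\delta:=16\eps<1$ and $M=\pm A$. Then $R_\delta(M)\le\rho_\eps$ and $H_\delta(M)\le\rho_\eps\log(2/\delta)$.
\end{lemma}
\begin{proof}
Let $B$ have rank $\rho_\eps$ and $\norm{M-B}_C\le\eps m$, and let $R$ be the symmetric part of $M-B$. By Theorem~\ref{thm:groth}, $\trace(RX)\le8\eps m$ for all $X\succeq0$ whose diagonal entries are at most $1$. This semidefinite program is strictly feasible. By duality, there is $p:V\to[0,\infty)$ with $p(V)\le8\eps m$ and $x^TRx\le\sum_up(u)x_u^2$ for all $x$.

Let $w:=p/\delta+d/2$, so that $w(V)\le m$. On the kernel of $B$ we have $x^TMx=x^TRx\le\delta\norm x_w^2$. By \eqref{eq:cf}, at most $\rho_\eps$ eigenvalues of $M_w$ exceed $\delta$. None exceeds $2$, since $w\ge d/2$.
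\end{proof}

These weights depend on the unknown matrix $B$. The main work of the section is to find weights that are almost as good. Fix $M=\pm A$ and $0<\delta<1$, and let
\[
K:=2/\delta^2,\qquad\cB:=\{w:\ d\le w\le Kd,\ w(V)\le2m\}.
\]

\begin{proposition}\label{prop:weights}
For each of the following two conditions, one can find in time $\poly(1/\delta)\tilde O(|E|)$ a function $w\in\cB$ that satisfies it with probability at least $0.99$:
\[
\textup{(a)}\ \ h^+_{2\delta}(M_w)=O(1+H_\delta(M)),\qquad\qquad\textup{(b)}\ \ r^+_{4\delta}(M_w)=O(1+R_\delta(M)).
\]
\end{proposition}

We will minimize a convex potential over $\cB$. Let $\phi(\lambda):=\ln\lambda$ in case (a), and $\phi(\lambda):=1-1/\lambda$ in case (b). Let $q:=\lceil\log n\rceil+5$ and $s(z):=\frac1q\ln(1+e^{qz})$. Define
\[
f(\lambda):=\begin{cases}s(\phi(\lambda))&\lambda>0,\\0&\lambda\le0,\end{cases}
\qquad\qquad\Psi(w):=1+\trace f\Big(\frac{M_w}{2\delta}\Big).
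\]
The function $s$ is convex, increasing and $1$-Lipschitz, and $s(z)\ge z_+$. Also $e^{\phi(\lambda)}\le\lambda$. Hence $f$ is nondecreasing and $f(1/2)\le1/n$. Furthermore, $f$ is twice continuously differentiable, with
\begin{equation}\label{eq:self}
f'(\lambda),\ |f''(\lambda)|\ \le\ O(q^2)\,\big(f(\lambda)+1/n\big).
\end{equation}
For $\lambda\ge1/2$ this holds because $s'\le qs$, $s''\le qs'$, and $\phi',\phi''$ are bounded. For $0<\lambda<1/2$ we use $s'(\phi(\lambda))\le\lambda^q$, $\phi'\le\lambda^{-2}$ and $|\phi''|\le2\lambda^{-3}$. These bound both derivatives by $2q\lambda^{q-4}\le q/n$, which also gives the smoothness at $0$.

The next four claims show that $\Psi$ has a small minimum, is convex, is smooth, and has a gradient that is easy to estimate.

\begin{claim}\label{cl:min}
The value $\Psi^*:=\min_\cB\Psi$ is at most $2+H_\delta(M)$ in case (a), and at most $2+2R_\delta(M)$ in case (b).
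\end{claim}
\begin{proof}
Take any positive $w^*$ with $w^*(V)\le m$, and let $\lambda_i^*:=\lambda_i(M_{w^*})$. The function $w:=\min(w^*+d,Kd)$ lies in $\cB$. Fix $i$ and let $t:=\max(\delta,\lambda_i^*)$. We show that $\lambda_i(M_w)\le t$.

Write $x=y+z$, where $y$ is the restriction of $x$ to the vertices with $w=w^*+d$. By \eqref{eq:cf}, the inequality $y^TMy\le t\norm y_{w^*}^2$ holds for all $x$ in a subspace of codimension at most $i-1$. For these $x$, using $\norm{M_d}\le1$,
\[
x^TMx\le t\norm y_{w^*}^2+2\norm y_d\norm z_d+\norm z_d^2\le t\norm y_{w^*}^2+\delta\norm y_d^2+\frac2\delta\norm z_d^2\le t\norm x_w^2 .
\]
So $\lambda_i(M_w)\le t$. Since $f(1/2)\le1/n$ and $s$ is $1$-Lipschitz,
\[
\Psi(w)\le2+\sum_{\lambda^*_i>\delta}\Big(\phi\Big(\frac{\lambda_i^*}{2\delta}\Big)-\phi\Big(\frac12\Big)\Big).
\]
Each summand equals $\ln(\lambda_i^*/\delta)$ in case (a) and is at most $2$ in case (b).
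\end{proof}

\begin{claim}\label{cl:convex}
$\Psi$ is a convex function of $w$.
\end{claim}
\begin{proof}
The number $k$ of positive eigenvalues of $M_w$ does not depend on $w$. For $i\le k$ let $t_i(w):=2\delta/\lambda_i(M_w)$, so that $t_1\le\dots\le t_k$. We use a trace minimization formula (cf.\ \cite{KV95}): for $j\le k$,
\[
\sum_{i\le j}t_i(w)=\min\{\trace(Y^TD_wY):\ Y\in\R^{V\times j},\ Y^TMY=2\delta I\}.
\]
To verify it, take a feasible $Y$, and let $a_1\le\dots\le a_j$ be the eigenvalues of $Y^TD_wY$. On the image under $Y$ of the span of the first $i$ eigenvectors, $x^TMx\ge(2\delta/a_i)\norm x_w^2$. Hence $a_i\ge t_i$. Equality holds when the columns of $D_w^{1/2}Y$ are suitably scaled top eigenvectors of $M_w$.

The formula shows that $\sum_{i\le j}t_i$ is a minimum of linear functions of $w$, and so is concave. It follows that, for each $a>0$, the function
\[
\sum_{i\le k}(a-t_i)_+=\max_{0\le j\le k}\Big(ja-\sum_{i\le j}t_i\Big)
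\]
is convex in $w$. Now $g(t):=f(1/t)$ equals $s(-\ln t)$ or $s(1-t)$, so it is convex and decreases to $0$. Therefore $g(t)=\int_0^\infty(a-t)_+g''(a)\,da$ with $g''\ge0$, and $\Psi=1+\sum_{i\le k}g(t_i)$ is convex.
\end{proof}

\begin{claim}\label{cl:smooth}
There is $\Lambda=\Theta(q^2/\delta^6)$ such that, for all $w,w'\in\cB$ and $0\le t\le1/(2\Lambda)$,
\[
\Psi(w+t(w'-w))\le\Psi(w)+t\ip{\nabla\Psi(w),w'-w}+\Lambda t^2\Psi(w).
\]
Moreover, with $N:=M_w/(2\delta)$, we have $\partial\Psi/\partial w(u)=-\gamma_u/w(u)$, where $\gamma_u:=(Nf'(N))(u,u)$.
\end{claim}
\begin{proof}
For $t\in[0,1]$ let $w_t:=w+t(w'-w)$, $N=N(t):=M_{w_t}/(2\delta)$ and $\psi(t):=\Psi(w_t)$. Let $\Delta$ be the diagonal matrix of $(w'-w)/w_t$, so that $\norm\Delta\le K$. Differentiating in $t$ gives $\dot N=-\frac12(\Delta N+N\Delta)$ and $\dot\Delta=-\Delta^2$. Hence $\norm{\dot N}\le K/\delta$ and $\norm{\ddot N}\le K^2/\delta$.

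Work in an eigenbasis of $N$, with eigenvalues $\theta_i$. The Daleckii--Krein formula \cite[Theorem V.3.3]{Bha97} says that, for continuously differentiable $g$, the derivative of $g(N)$ has entries $g[\theta_i,\theta_j]\dot N_{ij}$. Here $g[\cdot,\cdot]$ is the divided difference. Applying it to $f$ and to $f'$, we get
\[
\dot\psi=\trace(f'(N)\dot N),\qquad\ddot\psi=\trace(f'(N)\ddot N)+\sum_{i,j}f'[\theta_i,\theta_j]\,\dot N_{ij}^2 .
\]
The first identity gives the gradient. By \eqref{eq:self}, the mean value theorem and the monotonicity of $f$,
\[
|f'[\theta_i,\theta_j]|\le O(q^2)\big(f(\theta_i)+f(\theta_j)+1/n\big).
\]
We also have $\sum_j\dot N_{ij}^2\le\norm{\dot N}^2$ and $\sum_i(f(\theta_i)+1/n)=\psi$. Thus $|\dot\psi|,|\ddot\psi|\le\Lambda\psi$, where $\Lambda$ is a large constant times $q^2K^2/\delta^2$. The bound on $\dot\psi$ gives $\psi(t)\le2\psi(0)$ for $t\le1/(2\Lambda)$. Taylor's theorem completes the proof.
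\end{proof}

We estimate the $\gamma_u$ by random projection, as is done for effective resistances in \cite{SS11}.

\begin{claim}\label{cl:grad}
Given $w\in\cB$, one can compute in time $\poly(1/\delta)\tilde O(|E|)$ numbers $\hat\gamma_u$ with $\sum_u|\hat\gamma_u-\gamma_u|\le\Psi(w)/(8K)$. The failure probability can be made smaller than any fixed power of $\delta/n$.
\end{claim}
\begin{proof}
Let $\tau:=c/(K\Lambda)$ for a small constant $c$, and let $g(\lambda):=\lambda f'(\lambda)+\tau(f(\lambda)+1/n)$. The spectrum of $N$ lies in $[-1/\delta,1/\delta]$. On this interval, \eqref{eq:self} gives
\[
|g'|\le O\big(q^2/(\delta\tau)\big)\,g,\qquad|\ln g|=O(\log(n/\delta)).
\]
So $\frac12\ln g$ is within $\tau$ of a Bernstein polynomial of degree $\poly(q/\delta)$. Compose that polynomial with a Taylor polynomial of $\exp$ of degree $O(\log(n/\delta))$. The result is a polynomial $p$ of degree $\poly(q/\delta)$ with $p^2=(1\pm O(\tau))g$ on the interval.

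For a standard Gaussian vector $\xi$, coordinate $u$ of $p(N)\xi$ is a centered Gaussian with variance $(p(N)^2)(u,u)$. Let $\hat\gamma_u$ be the average of its square over $O(\tau^{-2}\log(n/\delta))$ samples. With the required probability, $\hat\gamma_u=(1\pm O(\tau))\,g(N)(u,u)$ for all $u$. In that case
\[
\sum_u|\hat\gamma_u-\gamma_u|\le O(\tau)\trace g(N)+\tau\Psi(w)=O(\tau\Lambda)\Psi(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We run the Frank--Wolfe method from $w=d$, where $\Psi=O(n/\delta)$. In each step we compute the $\hat\gamma_u$ and find $w'\in\cB$ maximizing $\sum_u\hat\gamma_uw'(u)/w(u)$. This is a fractional knapsack problem, which is solved by sorting. We then move to $w_{\rm new}:=w+t(w'-w)$, where $t:=1/(4\Lambda)$.

Every member of $\cB$ is at most $Kw$ pointwise. So by Claim~\ref{cl:grad}, using $\hat\gamma$ in place of $\gamma$ changes the knapsack objective by at most $\Psi(w)/8$ at each point of $\cB$. Together with Claim~\ref{cl:convex}, this gives
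\[
\ip{\nabla\Psi(w),w'-w}\le\Psi^*-\Psi(w)+\Psi(w)/4 .
\]
By Claim~\ref{cl:smooth}, $\Psi(w_{\rm new})\le\Psi(w)+t(\Psi^*-\Psi(w)/2)$. Equivalently,
\[
\Psi(w_{\rm new})-2\Psi^*\le(1-t/2)\big(\Psi(w)-2\Psi^*\big).
\]
After $O(\Lambda\log(n/\delta))$ steps we have $\Psi(w)\le2\Psi^*+1$. Since $f\ge\phi_+$ on $(0,\infty)$, we have $h^+_{2\delta}(M_w)\le\Psi(w)/\ln2$ in case (a), and $r^+_{4\delta}(M_w)\le2\Psi(w)$ in case (b). Claim~\ref{cl:min} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\delta:=16\eps$, and note that $\rho\ge1$. Run case (b) of Proposition~\ref{prop:weights} for $A$ and for $-A$, and let $w$ be the sum of the two outputs. Then $d\le w\le2Kd$ and $w(V)\le4m$. By Lemma~\ref{lem:groth} and \eqref{eq:cf}, $r^+_{4\delta}(\pm A_w)=O(\rho)$. Hence $h^+_{4\delta}(\pm A_w)=O(\rho\log(1/\eps))$.

Apply Lemma~\ref{lem:lowrank} to $A_w$ and $-A_w$ with threshold $4\delta$. This gives $L,L'$ with $\norm{A_w-LL^T+L'L'^T}\le6\delta$. Delete the columns of squared length at most $4.4\delta$. By the bound on $\nu_i$, only $O(\rho)$ columns remain. Using these, define $B$ by $B_w=LL^T-L'L'^T$. The deletion changes $LL^T-L'L'^T$ by a difference of two positive semidefinite matrices of norm at most $4.4\delta$. So $\norm{A_w-B_w}\le11\delta$, and \eqref{eq:cutspec} proves the first part.

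For the second part, apply Proposition~\ref{prop:cuts} to $B$ with $\lambda=2$, $\eta=\eps$ and weight ratio $2K$, so that $\ell=O(\log(1/\eps))$. By Markov's inequality, $\norm{B-W}_C=O(\eps m)$ with probability at least $0.99$.
\end{proof}

\section{Fast Approximation Algorithm for Reweighted Graphs}

This section proves Theorem~\ref{thm:alg}. If $x\in\{-1,1\}^V$ is the sign vector of $S$, then
\begin{equation}\label{eq:cutform}
A(S,\overline S)=(m-x^TAx)/4,\qquad d(S)=(m+\ip{d,x})/2.
\end{equation}
So in all cases we wish to maximize $x^TMx$. We work directly with the low rank factor, before it is converted to cut matrices.

Let $\delta:=\eps/8$. Compute $w\in\cB$ by case (a) of Proposition~\ref{prop:weights}, so that $h:=h^+_{2\delta}(M_w)=O(1+H)$. Apply Lemma~\ref{lem:lowrank} to $M_w$ with threshold $2\delta$, obtaining $L$ with $j\le8h$ columns. Both steps succeed with probability at least $0.98$, and we assume that they do. With $\xi(x):=L^TD_w^{1/2}x$, we then have
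\begin{equation}\label{eq:dom}
x^TMx\le\norm{\xi(x)}^2+3\delta\norm x_w^2\qquad\text{for all }x\in\R^V .
\end{equation}
The algorithm guesses the value of $\xi$ at the optimum. The next lemma bounds the number of guesses.

\begin{lemma}\label{lem:grid}
One can list in time $2^{O(h)}$ a set $Z\subset\R^j$ such that every $x\in[-1,1]^V$ has some $z\in Z$ with $\norm{\xi(x)-z}^2\le\delta m$.
\end{lemma}
\begin{proof}
We may assume $j\ge1$. The columns of $L$ are orthogonal, so $\sum_i\xi_i(x)^2/\nu_i\le\norm x_w^2\le2m$. Let
\[
Z:=\Big\{\sqrt{\delta m/j}\cdot k\ :\ k\in\mathbb Z^j,\ \sum_i\delta k_i^2/\nu_i\le2j\Big\}.
\]
Rounding each coordinate of $\xi(x)$ toward zero, to a multiple of $\sqrt{\delta m/j}$, gives the required $z$. Since $\nu_i\le1.1\max(2\delta,\lambda_i(M_w))$,
\[
|Z|\le e^{2j}\prod_{i\le j}\sum_{a\in\mathbb Z}e^{-\delta a^2/\nu_i}\le e^{2j}\prod_{i\le j}\big(1+\sqrt{\pi\nu_i/\delta}\big)\le(4e^2)^j2^{h/2}=2^{O(h)}.
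\]
A depth-first search lists $Z$, since every prefix that satisfies the constraint can be completed by zeros.
\end{proof}

For each guess, the remaining problem is concave. Define
\[
F_z(x):=x^TMx-3\delta\norm x_w^2-\norm{\xi(x)-z}^2 .
\]

\begin{lemma}\label{lem:frac}
Let $\cX$ be either the cube $[-1,1]^V$, or a nonempty subset of it obtained by fixing some coordinates and the value of $\ip{d,x}$. In time $2^{O(h)}\poly(1/\eps)\tilde O(|E|)$ one can find $\bar x\in\cX$ with
\[
\bar x^TM\bar x\ge\max_{x\in\cX}x^TMx-\eps m.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:dom}, the homogeneous quadratic part of $F_z$ is nonpositive, so $F_z$ is concave. The absolute value of that part is at most $3\norm x_w^2$, and hence at most $24m$ on differences of points of $\cX$. For a concave quadratic with such a bound $C$, the Frank--Wolfe method is within $O(C/T)$ of the maximum after $T$ steps \cite[Theorem 1]{Jag13}. Here a step consists of one gradient evaluation and one fractional knapsack problem, and takes time $\tilde O(|E|+nj)$. So for each $z\in Z$, we can find in $O(1/\delta)$ steps a point $x_z\in\cX$ that maximizes $F_z$ up to $\delta m$.

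Let $\bar x$ be the point $x_z$ with the largest value of $x^TMx$. Let $x^*$ be a maximizer of $x^TMx$ over $\cX$, and let $z$ be the guess that Lemma~\ref{lem:grid} provides for it. Then
\[
\bar x^TM\bar x\ge F_z(x_z)\ge F_z(x^*)-\delta m\ge x^{*T}Mx^*-6\delta m-\delta m-\delta m.\qedhere
\]
\end{proof}

\begin{algorithm}[htb]
\begin{algorithmic}
\STATE Compute the weights $w$, the factor $L$ and the grid $Z$.
\FORALL{$a\in\{-1,1\}^U$}
\STATE $\cX_a\leftarrow\{x\in[-1,1]^V:\ x|_U=a,\ \ip{d,x}=2\Gamma-m\}$.
\STATE If $\cX_a$ is nonempty, find a point of it by Lemma~\ref{lem:frac}.
\ENDFOR
\STATE Let $\bar x$ be the point found with the largest value of $x^TMx$.
\RETURN a set $S$ that contains each $v$ independently with probability $(1+\bar x_v)/2$.
\end{algorithmic}
\caption{Near-optimal cut of volume close to $\Gamma$}
\label{alg:cut}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
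The diagonal of $M$ is zero, so $x^TMx$ is affine in each coordinate.

For Max Cut, apply Lemma~\ref{lem:frac} to the cube. Then move the coordinates of $\bar x$ to $\pm1$ one at a time without decreasing $x^TMx$, which takes time $O(|E|)$. By \eqref{eq:cutform}, the resulting cut is within $\eps m/4$ of the maximum. The maximum is at least $m/4$, so the first part follows.

For the second part we use Algorithm~\ref{alg:cut}. The sign vector of $S^*$ lies in one of the sets $\cX_a$. By Lemma~\ref{lem:frac} and \eqref{eq:cutform}, $\E\,d(S)=\Gamma$, and $\E\,A(S,\overline S)$ is worse than $A(S^*,\overline{S^*})$ by at most $\eps m/4$. Only the vertices outside $U$ are placed at random. Moving a vertex $v$ changes each of $d(S)$ and $A(S,\overline S)$ by at most $d(v)$. By the Efron--Stein inequality, each of them has variance at most
\[
\frac12\sum_{v\notin U}d(v)^2\le\frac{\eps^2m^2}{200}.
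\]
By Chebyshev's inequality, both are within $\eps m/2$ of their means with probability at least $0.96$. This proves correctness.

Computing $w$ and $L$ takes time $\poly((1+H)/\eps)\tilde O(|E|)$. Lemma~\ref{lem:frac} is used once in the first part and at most $2^{|U|}$ times in the second. Since $h=O(1+H)$, the stated running times follow.
\end{proof}

\end{document}
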